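\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\T}{\mathbb T}
\newcommand{\Td}{\mathbb T^d}
\newcommand{\R}{\mathbb R}
\newcommand{\dt}{\partial_t}
\newcommand{\Dt}{\frac{d}{dt}}
\newcommand{\ep}{\epsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\pf}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\fin}{\hfill$\Box$\par\medskip}

\begin{document}
\title{Time-dependent Kohn-Sham orbitals for all times:
the Schr\"odinger-Monge-Amp\`ere approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
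\maketitle

\begin{abstract}
Time-dependent density functional theory asks for non-interacting
orbitals, driven by a common local potential, that reproduce a given
density. This inverse problem is known to be solvable for short times.
We penalize the density constraint by the Wasserstein distance, as
Brenier and Loeper did for incompressibility. On the torus, in any
dimension, this yields weak solutions of finite energy on any time
interval where the density is positive. Densities of Coulomb systems
with point nuclei are allowed. These solutions agree with the strong
solution as long as there is one. In dimension one, for smooth data,
the Kohn-Sham potential is shown to exist and to be smooth for all times.
\end{abstract}

\section{Introduction}

The time-dependent Kohn-Sham ($KS$) system replaces interacting
electrons by independent ones with the same density. It reads
\begin{align}
&i\dt\psi=-\tfrac12\Delta\psi+v\psi,\label{schr}\\
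&|\psi|^2=\rho,\label{constr}
\end{align}
where $t\in[0,T]$ and $x\in\Td=\R^d/\mathbb Z^d$. The column vector
$\psi(t,x)\in\mathbb C^n$ lists the orbitals, with their spin components
and weighted by the square roots of their occupation numbers. The density
$\rho(t,x)$ and the initial value $\psi^0$ are given. The real scalar
potential $v(t,x)$ is unknown. The case $n=2$, $\rho=1$ is also the
incompressible Schr\"odinger flow of \cite{CKPSW}.

Time-dependent density functional theory rests on the solvability of
(\ref{schr},\ref{constr}). The original arguments, due to Runge and Gross
\cite{RG} for uniqueness and to van Leeuwen \cite{vL} for existence, use
Taylor series in time (see \cite{RPL} for a review and \cite{FLLS} for the
obstruction caused by Coulomb singularities). Lauritsen, Lewin and
Oldenburg recently proved existence and uniqueness on a short time
interval, for data analytic in space and also for interacting particles
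\cite{LLO1,LLO2}. They have since developed a Sobolev theory \cite{LLO3}.
Kim \cite{Kim} proved local well-posedness of the incompressible
Schr\"odinger flow for $d=2$. Weak solutions are known for the related
spin equation in which the fluid velocity is given \cite{CWW}.

This paper addresses the question that these works leave open: can the
orbitals be continued over the whole time interval on which $\rho$ is
given? Apart from the explicitly solvable case of one orbital, we know of
no such result in the continuum. On a lattice with two sites, continuation
past singular times is studied by Canc\`es and Duez \cite{CD}. For
$d\ge2$ one cannot count on smoothness, since the $KS$ system is a relative
of the Schr\"odinger map equation, whose solutions may blow up \cite{MRR}.

Our starting point is that $v$ plays the role of a pressure. The classical
counterpart of (\ref{schr},\ref{constr}) is the constrained Vlasov system.
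Brenier and Loeper \cite{BL} approximate it by adding to the energy the
squared distance to the constraint, divided by $2\ep^2$. The force is then
given by a Monge-Amp\`ere equation, and the limit $\ep\to0$ is controlled by
a modulated energy (a method which goes back to \cite{Br}). In the same
way, we replace (\ref{constr}) by
\begin{align}
&v=\frac{\Delta\sqrt\rho}{2\sqrt\rho}+\frac{\varphi}{\ep^2}
+\frac{\chi}{\ep},\label{introv}\\
&\rho(t,x-\nabla\varphi)\det(\mathbb I-\nabla^2\varphi)=|\psi|^2,
\label{introma}
\end{align}
where $\chi$ is a friction term defined in section \ref{secsma}. We call
(\ref{schr},\ref{introv},\ref{introma}) the Schr\"odinger-Monge-Amp\`ere
($SMA$) system. The modulated energy of \cite{BL} turns out to be useful
even when there is no strong solution to compare with. If it is built on
any Lipschitz velocity field that transports $\rho$, it bounds $\psi$ in
$H^1$, uniformly in $\ep$ and up to time $T$.

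We prove the following, for every $n$, every $T$ and positive densities,
with no smallness condition:
\begin{itemize}
\item The $KS$ system has a weak solution on $[0,T]$, in any dimension and
for any compatible data in $H^1$. Its density is exactly $\rho$. Densities
of Coulomb systems with point nuclei are covered.
\item For $d=1$ and smooth data, there is a smooth solution $(\psi,v)$ on
$[0,T]$, and $v$ is unique up to a function of time.
\item Our weak solutions coincide with the strong solution as long as it
exists.
\item The $SMA$ system approximates smooth solutions at order $\ep$ in $H^1$.
\end{itemize}
The weak formulation eliminates $v$, as Leray's formulation eliminates the
pressure. For $d\ge2$, after the life span of the strong solution, we prove
neither that the potential is a function nor that the solution is unique.
We do prove that the orbitals are limits of true Schr\"odinger evolutions
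with continuous potentials.

Several other ingredients have precedents. Passing to the limit in
conservation laws is classical for sphere valued maps \cite{SSB,Sh}, and
weak-strong uniqueness is known for Landau-Lifshitz equations \cite{DS}.
Here the conservation laws do not control the common phase of the orbitals,
and the constraint moves and supplies energy. Penalty and feedback methods
are used to compute Kohn-Sham potentials in \cite{ZMP,NRL}.

Section 2 sets up the weak formulation and derives the $SMA$ system. Global
weak solutions are built in section 3, and global smooth solutions in
dimension one in section 4. Section 5 compares weak and penalized solutions
with strong ones. Coulomb densities are treated in the appendix.

\section{The geometric origin of the Schr\"odinger-Monge-Amp\`ere system}

We write $\|\cdot\|$ and $\|\cdot\|_s$ for the norms of $L^2(\Td)$ and
$H^s(\Td)$, $\Lip$ for the Lipschitz constant in $x$, and $z^*$ for the
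conjugate transpose of $z$. Repeated space indices $k,l$ are summed.
Multiplying $\psi$ by a constant, we normalize the mass of $\rho$ to one.

\subsection{The Kohn-Sham system as a constrained flow}

\begin{defi}\label{adm}
A probability density $\rho>0$ and a vector field $b$ form an admissible
pair if both are Lipschitz on $[0,T]\times\Td$ and
\[
\dt\rho+\nabla\cdot(\rho b)=0.
\]
A function $\psi^0\in H^1(\Td;\mathbb C^n)$ is compatible if, at time $0$,
\[
|\psi^0|^2=\rho,\qquad
\nabla\cdot\big(\im(\psi^{0*}\nabla\psi^0)-\rho b\big)=0.
\]
\end{defi}
Every smooth positive probability density belongs to a smooth admissible
pair, with
\begin{equation}\label{choiceb}
\rho b=\nabla(-\Delta)^{-1}\dt\rho.
\end{equation}

The term $v\psi$ in (\ref{schr}) is normal to the manifold
$\{|\psi|^2=\rho\}$, whose tangent vectors are the $iM\psi$, with $M(x)$ a
Hermitian matrix. Testing against these vectors leads to:

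\begin{defi}
A weak solution of the $KS$ system is a function
$\psi\in C([0,T];L^2)\cap L^\infty(0,T;H^1)$ such that $|\psi|^2=\rho$ and,
in the sense of matrix valued distributions,
\begin{equation}\label{weak}
\dt(\psi\psi^*)+\frac1{2i}\,\partial_k
\big(\partial_k\psi\,\psi^*-\psi\,\partial_k\psi^*\big)=0.
\end{equation}
\end{defi}
Nothing is lost in this formulation:

\begin{lemme}
Let $\psi\in L^\infty(0,T;H^1)$ satisfy $|\psi|^2=\rho$, and let
$f=i\dt\psi+\frac12\Delta\psi$ be locally integrable on an open set. Then
(\ref{weak}) holds on this set if and only if $f=v\psi$ there, with $v$ real
and locally integrable.
\end{lemme}
{\bf Proof:} For smooth functions, the left hand side of (\ref{weak}) is
$-i(f\psi^*-\psi f^*)$. Since $\psi$ is bounded, this remains true by
mollification. It vanishes if $f=v\psi$ with $v$ real. Conversely, if
$f\psi^*=\psi f^*$, the trace shows that $f^*\psi$ is real, and multiplying
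by $\psi$ gives $\rho f=(f^*\psi)\psi$.\fin

\subsection{The modulated energy}

We factor out the prescribed density by setting
\begin{equation}\label{factor}
\psi=\sqrt\rho\,z,\qquad v=\frac{\Delta\sqrt\rho}{2\sqrt\rho}+u.
\end{equation}
The constraint becomes $|z|=1$, and (\ref{schr}) becomes
\begin{equation}\label{eqz}
\dt z=-gz-iAz-iuz,\qquad g=\frac{\dt\rho}{2\rho},\qquad
Az=-\frac1{2\rho}\nabla\cdot(\rho\nabla z).
\end{equation}
With $D_t=\dt+b\cdot\nabla$ and $D_k=\partial_k-ib_k$, this is the same as
\begin{equation}\label{eqD}
iD_tz=-\frac1{2\rho}D_k(\rho D_kz)+\Big(u-\frac{|b|^2}2\Big)z.
\end{equation}
For any $z\in H^1$, of unit length or not, we define
\begin{gather*}
\sigma=\rho|z|^2,\qquad j=\rho\im(z^*\nabla z),\qquad
q=j-\sigma b=\rho\im(z^*Dz),\\
E=\frac12\int\rho|Dz|^2,\qquad
S=-\int\rho\,\partial_kb_l\re\big((D_kz)^*D_lz\big)-\int D_tb\cdot q.
\end{gather*}
We write $q[z]$, $E[z]$, $S[z]$ when needed. The quantity $E$ corresponds to
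the modulated kinetic energy $\frac12\int f|\xi-b|^2$ of \cite{BL}. Equation
(\ref{weak}) says that, for every smooth Hermitian matrix field $M(t,x)$,
\begin{equation}\label{law}
\Dt\int\rho\,z^*Mz=\int\rho\,\Big(z^*(D_tM)z
+\im\big(z^*\partial_kM\,D_kz\big)\Big).
\end{equation}
For a weak solution, the trace of (\ref{weak}) gives $\nabla\cdot q=0$. This
holds at every time, by weak continuity, so that compatibility of the
initial value is necessary.

\begin{lemme}\label{balance}
Let $(\rho,b)$ be a smooth admissible pair, and let $u$ be real, continuous
and uniformly Lipschitz in $x$. For every initial value in $H^1$,
(\ref{eqz}) has a unique solution $z\in C([0,T];H^1)$. It satisfies
(\ref{law}) and
\begin{equation}\label{dE}
\Dt E=S-\int q\cdot\nabla u.
\end{equation}
Moreover, for any smooth vector field $X$, with
$h=\rho^{-1}\nabla\cdot(\rho X)$,
\begin{equation}\label{mom}
\begin{aligned}
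\Dt\int X\cdot j={}&\int\dt X\cdot j
+\int\rho\,\partial_kX_l\re(\partial_kz^*\partial_lz)\\
&+\frac14\int\rho\,\nabla h\cdot\nabla|z|^2-\int\sigma X\cdot\nabla u.
\end{aligned}
\end{equation}
\end{lemme}
{\bf Proof:} Multiplication by $v$ is bounded on $H^1$, so Duhamel's formula
solves (\ref{schr}). It also shows that the solutions converge in
$C([0,T];H^1)$ when $u$ and the initial value are mollified. We may
therefore compute with smooth functions, for which (\ref{law}) is clear.

In $\dt j$, the terms containing $g$ cancel and the potential gives
$-\sigma\nabla u$. The contribution of $A$ to the left hand side of
(\ref{mom}) is
\[
\re\int\rho\,(Az)^*(2X\cdot\nabla z+hz)
=\frac12\re\int\rho\,\partial_kz^*\,\partial_k(2X\cdot\nabla z+hz).
\]
Since $\int\rho\,(X\cdot\nabla|\nabla z|^2+h|\nabla z|^2)=0$, this proves
(\ref{mom}). From (\ref{eqz}) we also get
\begin{align*}
\Dt\frac12\int\rho|\nabla z|^2&=-\frac12\int\rho\,\nabla g\cdot\nabla|z|^2
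-\int j\cdot\nabla u,\\
\Dt\frac12\int\sigma|b|^2&=\int\sigma b\cdot\dt b+\int j_kb_l\,\partial_kb_l.
\end{align*}
Add these identities and subtract (\ref{mom}) with $X=b$, for which $h=-2g$.
The left hand side is $dE/dt$, and the terms in $\nabla|z|^2$ cancel. We
obtain (\ref{dE}), because
$\rho\re((D_kz)^*D_lz)=\rho\re(\partial_kz^*\partial_lz)-j_kb_l-b_kq_l$.\fin

A smooth solution of the $KS$ system thus satisfies $dE/dt=S$, whatever its
potential. The functional $S$ is not weakly continuous, but $\Lambda E-S$ is
weakly lower semicontinuous for large $\Lambda$. A similar remark underlies
the energy-variational solutions of \cite{EL}.

\begin{defi}\label{dissip}
A weak solution is dissipative if, for some $\Lambda\ge0$ and all
$t\in[0,T]$,
\begin{equation}\label{ineq}
e^{-\Lambda t}E(t)+\int_0^te^{-\Lambda s}(\Lambda E-S)(s)\,ds\le E(0).
\end{equation}
A strong solution is a function $\sqrt\rho\,y$ such that $|y|=1$, $y$ solves
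(\ref{eqz}) for some real function $u$, and the derivatives of $y$ in
$(t,x)$ of order at most two belong to $L^\infty(0,T;L^p)$ for some
$p>\max(d,2)$.
\end{defi}

\subsection{The polar factorization on the torus}

Let $W$ be the quadratic Wasserstein distance on $\Td$. We use the following
form of the results of \cite{Co,Mc}.

\begin{theo}\label{polar}
Let $\sigma$ and $\rho$ be probability densities on $\Td$, with $\rho>0$.
Then $\frac12W^2(\sigma,\rho)$ is the maximum of
$\int\varphi\sigma+\int\tilde\varphi\rho$ over continuous functions such that
$\varphi(x)+\tilde\varphi(x')\le\frac12\operatorname{dist}^2(x,x')$. There is
a unique maximizing pair such that $\int\varphi=0$ and each function is the
largest one allowed by the other. Both functions are $\sqrt d/2$-Lipschitz,
with Hessians bounded above by $\mathbb I$. The map
$\pi(x)=x-\nabla\varphi(x)$ pushes $\sigma$ forward to $\rho$, and
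\[
\nabla\tilde\varphi\circ\pi=-\nabla\varphi\quad\sigma\mbox{-a.e.},\qquad
W^2(\sigma,\rho)=\int\sigma|\nabla\varphi|^2.
\]
\end{theo}
We denote this $\varphi$ by $\varphi[\sigma,\rho]$. It solves
(\ref{introma}) in the weak sense when $\sigma=|\psi|^2$. If
$(\sigma,\rho)$ converges in $L^1$ to a pair of the same kind, then
$\varphi$ and $\tilde\varphi$ converge uniformly, by Ascoli's theorem and
uniqueness. Their gradients converge a.e., by semiconcavity.

For a Lipschitz function $f$ and a Lipschitz vector field $X$, we have
\begin{align}
&\Big|\int(\sigma-\rho)f\Big|\le\Lip(f)\,W,\label{W1}\\
&\Big|\int\sigma X\cdot\nabla\varphi+\int\rho X\cdot\nabla\tilde\varphi\Big|
=\Big|\int\sigma\,(X-X\circ\pi)\cdot\nabla\varphi\Big|\le\Lip(X)\,W^2.
\label{W2}
\end{align}
The quadratic bound (\ref{W2}) is the cancellation used in section 5.1 of
\cite{BL}.

\subsection{The Schr\"odinger-Monge-Amp\`ere system}\label{secsma}

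Let $(\rho,b)$ be a smooth admissible pair. We drop the constraint and add
to the energy the penalty
\[
P=\frac1{2\ep^2}W^2(\sigma,\rho),
\]
whose first variation in $\sigma$ is $\ep^{-2}\varphi[\sigma,\rho]$. Such a
stiff force allows fast oscillations of the common phase of the orbitals,
which we damp by friction. With the injective smoothing operator
$G=e^\Delta$, the $SMA$ system is equation (\ref{eqz}) coupled to
\begin{equation}\label{sma}
u=\frac{\varphi[\sigma,\rho]}{\ep^2}+\frac\chi\ep,\qquad
\chi=\frac{G\zeta}{1+\|\zeta\|},\qquad\zeta=-G\,\nabla\cdot q.
\end{equation}
Notice that $\chi$ is bounded in $C^2(\Td)$ by a dimensional constant.

\section{Existence of global weak solutions}

\begin{theo}\label{global}
Let $d,n\ge1$ and $T>0$. Let $(\rho,b)$ be an admissible pair and let
$\psi^0$ be compatible. Then the $KS$ system has a dissipative weak solution
$\psi$ on $[0,T]$ with $\psi(0)=\psi^0$. Furthermore:
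\begin{itemize}
\item the matrix $\int\psi\psi^*$ is constant, so orthonormal orbitals remain
orthonormal,
\item there are solutions $\psi_m$ of (\ref{schr}) with continuous real
potentials $v_m$, bounded in $L^\infty(0,T;H^1)$, such that
$\psi_m(0)\to\psi^0$ in $L^2$, $\psi_m\to\psi$ in $L^2([0,T]\times\Td)$ and
$|\psi_m|^2\to\rho$ in $C([0,T];L^1)$,
\item if $b=0$, then $E(t)\le E(0)$.
\end{itemize}
\end{theo}
The last case includes the incompressible Schr\"odinger flow. For the
application to electrons, let $U$ be the periodic Coulomb kernel on $\T^3$,
defined by $-\Delta U=4\pi(\delta_0-1)$ and $\int U=0$. For $N$ electrons and
finitely many nuclei with charges $Z_m$ and positions $R_m$, set
\[
V=\sum_{a<a'}U(x_a-x_{a'})-\sum_{a,m}Z_mU(x_a-R_m).
\]

\begin{cor}\label{coulomb}
Let $f$ be a smooth real function on $\R\times\T^3$ which vanishes for
$t\le0$. Let $\Psi$ be a normalized solution of
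\[
i\dt\Psi=\Big(-\frac12\Delta+V+\sum_af(t,x_a)\Big)\Psi
\]
which is an eigenstate of $-\frac12\Delta+V$ for $t\le0$. If its
one-particle density $\rho$, of mass $N$, is positive on $[0,T]\times\T^3$,
then $\rho$ is the density on $[0,T]$ of a dissipative weak solution of the
$KS$ system made of $N$ orthonormal orbitals.
\end{cor}
The corollary is deduced from the theorem in the appendix.

\pf{Proof of Theorem \ref{global}:}
We solve the $SMA$ system and bound its modulated energy. This gives
compactness in space. Compactness in time is only available for quantities
which do not see the phase, and we shall have to rebuild the orbitals from
them.

\subsection{Construction of approximate solutions}

\begin{prop}\label{exsma}
Let $(\rho,b)$ be a smooth admissible pair, $\ep>0$, and $z^0\in H^1$ with
$|z^0|=1$. The $SMA$ system has a solution $z\in C([0,T];H^1)$ with
$z(0)=z^0$. Every such solution satisfies
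\begin{equation}\label{dEP}
\Dt(E+P)+\frac1\ep\,\frac{\|\zeta\|^2}{1+\|\zeta\|}\le S+2\Lip(b)\,P.
\end{equation}
\end{prop}
{\bf Proof:} The potential in (\ref{sma}) has zero mean, and its Lipschitz
constant is bounded by some $L$ depending only on $d$ and $\ep$. Let
$\mathcal K$ be the closed convex set of all $u\in C([0,T]\times\Td)$ with
these two properties. For $u\in\mathcal K$, the solution $z$ of (\ref{eqz})
has $\int\sigma=1$ and is bounded in $C([0,T];H^1)\cap C^1([0,T];H^{-1})$,
uniformly in $u$. So it stays in a compact subset of $C([0,T];L^2)$, and it
depends continuously on $u$ in this space. Formula (\ref{sma}) defines a
continuous map from $[0,T]\times B$ to $C(\Td)$, where $B$ is any bounded
set of $H^1$ with the $L^2$ topology and we restrict to $\int\sigma=1$.
The composed map from $\mathcal K$ to itself is continuous, with relatively
compact range. Schauder's theorem provides a solution.

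To differentiate $P$ we use the duality argument attributed to Otto in
\cite{BL}. Let $(\varphi_s,\tilde\varphi_s)$ be the optimal pair at time $s$.
It is a competitor at any time $t>s$. Since $\dt\sigma+\nabla\cdot j=0$,
\[
\ep^2\big(P(t)-P(s)\big)\ge\int_s^t\!\!\int
\big(j\cdot\nabla\varphi_s+\rho b\cdot\nabla\tilde\varphi_s\big).
\]
The reverse inequality holds with $(\varphi_t,\tilde\varphi_t)$. Now
$j\in C([0,T];L^1)$, and the gradients of the potentials converge boundedly
a.e.\ as $t\to s$. Hence $P$ is $C^1$ and, by (\ref{W2}),
\[
\Dt P=\frac1{\ep^2}\int\big(j\cdot\nabla\varphi
+\rho b\cdot\nabla\tilde\varphi\big)
\le\frac1{\ep^2}\int q\cdot\nabla\varphi+2\Lip(b)\,P.
\]
We add (\ref{dE}) and use
$\int q\cdot\nabla\chi=\|\zeta\|^2/(1+\|\zeta\|)$.\fin

Now let $(\rho,b)$ be merely admissible. Take a smooth probability density
$\omega$ with compact support in $(0,T)\times\R^d$ and define, for
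$\ep<1/2$,
\[
(\rho_\ep,\rho_\ep b_\ep)(t,x)=\int\big(\rho,(1-\ep)\rho b\big)
\big((1-\ep)t+\ep s,\,x+\ep x'\big)\,\omega(s,x')\,ds\,dx'.
\]
These are smooth admissible pairs. They are uniformly Lipschitz and converge
uniformly to $(\rho,b)$, and their first derivatives converge in $L^1$. Let
$z_\ep$ solve the $SMA$ system for $(\rho_\ep,b_\ep)$, with initial value
$z^0=\psi^0/\sqrt{\rho(0)}$. An index $\ep$ marks the associated quantities.

We have $P_\ep(0)=0$ and $|S_\ep|\le C(1+E_\ep)$, with $C$ independent of
$\ep$. So (\ref{dEP}) and Gronwall's lemma give
\begin{equation}\label{bounds}
\|z_\ep(t)\|_1\le R,\qquad W(\sigma_\ep,\rho_\ep)\le C\ep,\qquad
\int_0^T\frac{\|\zeta_\ep\|^2}{1+\|\zeta_\ep\|}\,dt\le C\ep.
\end{equation}
Fix $\Lambda=2\sup_{\ep,t}\Lip(b_\ep)$. Multiplying (\ref{dEP}) by
$e^{-\Lambda t}$ and integrating, we see that $E_\ep$ and $S_\ep$ satisfy
(\ref{ineq}).

\subsection{Compactness in time}

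By (\ref{bounds}) and (\ref{law}), the matrices $\rho_\ep z_\ep z_\ep^*$ are
bounded in $W^{1,1}(\Td)$, and their time derivatives are divergences of
fields bounded in $L^1(\Td)$, uniformly in time. So they are relatively
compact in $C([0,T];L^1)$. They do not record how the phase winds around the
torus, and for this we use the mean velocity.

\begin{lemme}
The functions $\mu_\ep(t)=\int\im(z_\ep^*\nabla z_\ep)\,dx$ are uniformly
Lipschitz on $[0,T]$.
\end{lemme}
{\bf Proof:} Apply (\ref{mom}) with $X=e/\rho_\ep$, for a constant unit
vector $e$. Then $h=0$ and $X$ is uniformly Lipschitz in $(t,x)$, so only the
last term of (\ref{mom}) needs attention. The integral of $\rho_\ep X$
against any gradient vanishes. Therefore (\ref{W2}) and (\ref{W1}) give
\[
\Big|\int\sigma_\ep X\cdot\nabla u_\ep\Big|
\le\frac{\Lip(X)\,W^2}{\ep^2}+\frac{\Lip(X\cdot\nabla\chi_\ep)\,W}{\ep},
\]
which is bounded by (\ref{bounds}).\fin

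We can thus choose a sequence $\ep\to0$ and a set $I\subset[0,T]$ of full
measure such that
\begin{itemize}
\item $z_\ep z_\ep^*\to\Pi$ in $C([0,T];L^1)$, where
$\operatorname{tr}\Pi=1$ because $W(\sigma_\ep,\rho_\ep)\to0$,
\item $\mu_\ep\to\mu$ uniformly,
\item for $t\in I$, $\zeta_\ep(t)\to0$ in $L^2$ and
$\nabla_{t,x}b_\ep(t)\to\nabla_{t,x}b(t)$ a.e.\ on $\Td$.
\end{itemize}

\subsection{Reconstruction of the orbitals}

For $t\in[0,T]$, let $\cZ(t)$ be the set of all $y$ such that
\begin{equation}\label{Z}
\|y\|_1\le R,\quad yy^*=\Pi(t),\quad\int\im(y^*\nabla y)=\mu(t),\quad
\nabla\cdot q[y]=0,
\end{equation}
where $q$ is computed with $\rho(t)$ and $b(t)$.

\begin{lemme}\label{orbit}
There is $z\in C([0,T];L^2)$ such that $z(0)=z^0$ and, for all $t$,
$\cZ(t)=\{cz(t):c\in\mathbb C,\ |c|=1\}$.
\end{lemme}
{\bf Proof:} The quantities in (\ref{Z}) pass to weak $H^1$ limits, by
Rellich's theorem. This has two consequences. First, for $t\in I$, every
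weak cluster point of $z_\ep(t)$ is in $\cZ(t)$, since $G$ is injective.
Second, the set of $(t,y)$ with $y\in\cZ(t)$ is compact in
$[0,T]\times L^2$. As $I$ is dense, no $\cZ(t)$ is empty. Also
$z^0\in\cZ(0)$ by compatibility.

Let $y,y'\in\cZ(t)$. Both have unit length and $y'=cy$, where
$c=y^*y'\in H^1$ has modulus one. Thus $\nabla c=i\alpha c$, with
\[
\alpha=\im(\bar c\,\nabla c)=\im(y'^*\nabla y')-\im(y^*\nabla y)\in L^2.
\]
The identity
$\partial_k\alpha_l-\partial_l\alpha_k=2\im(\partial_k\bar c\,\partial_lc)$
holds for any $c\in H^1$ by density, and here its right hand side vanishes.
By (\ref{Z}), $\alpha$ has zero mean, so $\alpha=\nabla\theta$ with
$\theta\in H^1(\Td)$. By (\ref{Z}) again, $\nabla\cdot(\rho\nabla\theta)=0$.
Hence $\alpha=0$ and $c$ is constant.

By compactness, we can now split $[0,T]$ into intervals $[t_m,t_{m+1}]$ such
that $\int y^*y'\ne0$ whenever $y\in\cZ(t_m)$, $y'\in\cZ(t)$ and
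$t\in[t_m,t_{m+1}]$. Starting from $z^0$, define $z(t)$ on each interval as
the only element of $\cZ(t)$ with $\int z(t_m)^*z(t)>0$. The graph of $z$ is
compact, so $z$ is continuous.\fin

\subsection{Passage to the limit}

Let $c_\ep(t)$ be a measurable choice of a unimodular number minimizing
$\|cz_\ep(t)-z(t)\|$. By Lemma \ref{orbit} and its proof, for $t\in I$,
\begin{equation}\label{conv}
c_\ep(t)z_\ep(t)\to z(t)\quad\mbox{strongly in }L^2
\mbox{ and weakly in }H^1.
\end{equation}
The integrals in (\ref{law}) do not see $c_\ep$. They are bounded and
converge for $t\in I$. So $z$ satisfies (\ref{law}), and
$\psi=\sqrt\rho\,z$ is a weak solution. Next,
\[
\Lambda E-S=\int\rho\,\Big(\frac\Lambda2\delta_{kl}+\partial_kb_l\Big)
\re\big((D_kz)^*D_lz\big)+\int D_tb\cdot q.
\]
For the approximate solutions and $t\in I$, the second integral converges.
The first one is a nonnegative quadratic form in $Dz$ whose coefficients
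converge boundedly a.e., so it is lower semicontinuous under (\ref{conv}).
So is $E_\ep(t)$, and $E_\ep(0)\to E(0)$. Fatou's lemma gives (\ref{ineq})
for $t\in I$, and then for all $t$, since $z$ is weakly continuous in $H^1$.

If $b=0$, then $\Lambda=0$ and $S=0$. Constant matrices $M$ in (\ref{law})
show that $\int\psi\psi^*$ is conserved. Finally, choose real functions
$\alpha_\ep\in C_c^\infty(0,T)$ with $e^{i\alpha_\ep}-c_\ep\to0$ in
$L^2(0,T)$. The functions $e^{i\alpha_\ep}\sqrt{\rho_\ep}\,z_\ep$ solve
(\ref{schr}) with the potentials $v_\ep-\alpha_\ep'$, and they have the
stated convergence properties. Theorem \ref{global} is proved.\fin

\section{Global strong solutions in dimension one}

\begin{theo}\label{oned}
Let $d=1$, $n\ge1$ and $T>0$. Let $\rho$ be a smooth positive probability
density on $[0,T]\times\T$, let $b$ be given by (\ref{choiceb}), and let
$\psi^0$ be smooth and compatible. Then (\ref{schr},\ref{constr}) has a
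solution $(\psi,v)$, smooth on $[0,T]\times\T$, with $\psi(0)=\psi^0$. The
potential is unique up to a function of $t$, and every dissipative weak
solution with the same initial value is of the form $c(t)\psi$.
\end{theo}

\noindent
In this section we set $\partial=\partial_x$ and
\[
\sigma=|\psi|^2,\quad j=\im(\psi^*\psi_x),\quad\tau=|\psi_x|^2,\quad
\kappa=\im(\psi_x^*\psi_{xx}).
\]
Any smooth solution of (\ref{schr}) satisfies
\begin{equation}\label{local}
\sigma_t+j_x=0,\quad j_t+\tau_x-\tfrac14\sigma_{xxx}+\sigma v_x=0,\quad
\tau_t+\kappa_x+2jv_x=0.
\end{equation}
With $L=\dt^2+\frac14\partial^4$, the first two laws give the force balance
equation of \cite{vL}:
\begin{equation}\label{force}
L\sigma=(\tau_x+\sigma v_x)_x.
\end{equation}

\subsection{Existence for a short time}

Local existence is not new \cite{LLO2,LLO3}. We give a proof because we need
a life span which depends on the $H^2$ norm only.

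\begin{lemme}\label{short}
Under the assumptions of Theorem \ref{oned}, there is a smooth solution on
$[0,\min(T,T_1)]$, where $T_1>0$ depends only on $\rho$ and on a bound for
$\|\psi^0\|_2$. The same holds from any other initial time.
\end{lemme}
{\bf Proof:} Let $V_K$ be the space of real trigonometric polynomials of
degree at most $K$ with zero mean. Given $\psi\in H^2$ with $\sigma>0$,
define $v\in V_K$ by
\begin{equation}\label{gal}
\int(\tau_x+\sigma v_x)f_x+\int f\,L\rho=0\qquad\forall f\in V_K.
\end{equation}
This $v$ is a smooth function of $(t,\psi)$. So (\ref{schr},\ref{gal}) has a
smooth local solution, which continues as long as $\|\psi\|_2$ is bounded
and $\sigma\ge\frac12\min\rho$. We work under this lower bound. By
(\ref{force}), the projection of $\sigma-\rho$ on $V_K$ is annihilated by
$L$. Its Cauchy data vanish by compatibility. Hence
\begin{equation}\label{orth}
\int f\,(\sigma-\rho)=0\qquad\forall f\in V_K.
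\end{equation}
For an integer $s\ge2$, let $C_s$ denote constants which depend only on $s$,
$\rho$ and a bound for $\|\psi\|_{\max(2,s-1)}$. We claim that
\begin{equation}\label{tame}
\|v\|_{s-1}\le C_s(1+\|\psi\|_s),\qquad
\Dt\|\partial^s\psi\|^2\le C_s(1+\|\psi\|_s^2).
\end{equation}
Taking $f=\partial^{2s-4}v$ in (\ref{gal}), we get
\[
\|\partial^{s-1}v\|\le C_s\big(1+\|\tau\|_{s-1}
+\|\partial^{s-2}(\sigma v_x)-\sigma\partial^{s-1}v\|\big).
\]
Here $\|\tau\|_{s-1}\le C_s\|\psi\|_s$. The last term vanishes for $s=2$,
and is at most $C_s\|v\|_{s-2}$ for $s\ge3$. The first inequality follows by
induction. For the second one,
\[
\frac12\Dt\|\partial^s\psi\|^2=\sum_{m=1}^s\binom sm
\int\partial^mv\,\im(\partial^s\psi^*\,\partial^{s-m}\psi).
\]
For $m<s$ we have
$\|\partial^mv\|\,\|\partial^{s-m}\psi\|_{L^\infty}\le C_s(1+\|\psi\|_s)$.
For $m=s$, we differentiate $\sigma_t=\im(\psi_{xx}^*\psi)$ and find
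\[
\im(\partial^s\psi^*\,\psi)=\partial^{s-2}\sigma_t+r,
\]
where $r$ is a combination of the $\im(\partial^m\psi^*\partial^{s-m}\psi)$
with $1\le m\le s-2$. Thus $\|r\|_1\le C_s\|\psi\|_s$. By (\ref{orth}) we may
replace $\sigma_t$ by $\rho_t$ in the integral, which becomes
$-\int\partial^{s-1}v\,(\partial^{s-1}\rho_t+r_x)$. This proves
(\ref{tame}).

The case $s=2$ bounds $\|\psi\|_2$ and $\|\dt\psi\|$ for a time independent
of $K$. By interpolation $\|\psi(t)-\psi^0\|_{L^\infty}\le C\sqrt t$, so the
lower bound on $\sigma$ holds up to a time $T_1$ of the required kind. On
this interval (\ref{tame}) bounds all Sobolev norms of $\psi$ and $v$, by
induction on $s$. A subsequence converges, as $K\to\infty$, to a solution
of (\ref{schr}), and $\sigma=\rho$ by (\ref{orth}). The limit of (\ref{gal})
expresses $v$ in terms of $\psi$ and $\rho$, and smoothness in time
follows.\fin

\subsection{A global bound}

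{\bf Proof of Theorem \ref{oned}:} By Lemma \ref{short}, existence follows if
we bound $Y=1+\|\psi_{xx}\|$ for a smooth solution on $[0,T')$, independently
of $T'\le T$. Since $dE/dt=S$, we already have $\|\psi\|_1\le C$. Therefore
$\|\psi_x\|_{L^\infty}\le CY^{1/2}$, and
\begin{equation}\label{GN}
\|\tau\|+\|j\|_{L^\infty}\le CY^{1/2},\qquad\|\kappa\|\le CY^{3/2}.
\end{equation}
Set $\theta=\tau/\rho$ and $a=v_x+\theta_x$. Integrating (\ref{force}) once,
we find
\[
a=\frac{f+c(t)}\rho-\frac{\rho_x}{\rho^2}\,\tau,
\]
where $f$ is the primitive of $L\rho$ with zero mean. The condition
$\int a=0$ bounds $c(t)$, and so $\|a\|\le CY^{1/2}$. Now
\[
\frac12\Dt\|\psi_{xx}\|^2=\int v_{xx}\rho_t-2\int v_x\kappa
=-\int(a\rho_{tx}+\theta\rho_{txx})-2\int a\kappa-2\int\theta\kappa_x.
\]
The last integral is too large to be estimated, but it is nearly a time
derivative. Indeed, by (\ref{local}),
\[
-2\int\theta\kappa_x=2\int\theta\tau_t+4\int\theta j\,(a-\theta_x)
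=\Dt\int\frac{\tau^2}\rho-\int\theta^2\rho_t+4\int\theta ja.
\]
Using (\ref{GN}), we arrive at
\begin{equation}\label{second}
\Dt\Big(\frac12\|\psi_{xx}\|^2-\int\frac{|\psi_x|^4}\rho\Big)\le CY^2.
\end{equation}
The subtracted integral is at most $CY$, so Gronwall's lemma bounds $Y$.

Smooth solutions are both strong and dissipative. The uniqueness statements
therefore follow from Theorem \ref{ws} below.\fin

\noindent
Remark: for constant $\rho$ the quantity in (\ref{second}) is conserved. It
is the counterpart of the classical second order invariant of the continuous
Heisenberg chain.

\section{Asymptotic analysis}

The dimension is again arbitrary. Both results of this section come from
one more modulation of the energy.

\begin{theo}\label{ws}
Let $(\rho,b)$ be an admissible pair, $\psi^s$ a strong solution and $\psi$ a
dissipative weak solution on $[0,T]$. Then
\[
\min_{|c|=1}\|\psi(t)-c\psi^s(t)\|_1\le C\,\|\psi(0)-\psi^s(0)\|_1
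\qquad\forall t\in[0,T],
\]
where $C$ depends only on $\rho$, $b$, $\psi^s$, $T$ and the constant
$\Lambda$ in (\ref{ineq}).
\end{theo}

\begin{theo}\label{rate}
Assume in addition that $\rho$, $b$ and $\psi^s$ are smooth. Let
$\psi_\ep=\sqrt\rho\,z_\ep$ be a solution of the $SMA$ system with
$\psi_\ep(0)=\psi^s(0)$. Then, for $\ep$ small enough and all $t\in[0,T]$,
\[
\min_{|c|=1}\|\psi_\ep(t)-c\psi^s(t)\|_1\le C\ep,\qquad
W(|\psi_\ep|^2,\rho)\le C\ep^2.
\]
\end{theo}

\subsection{A matrix valued modulation}

Write $\psi^s=\sqrt\rho\,y$, and let $\bar u$ be the potential of $y$ in
(\ref{eqz}). The weak formulation does not let us differentiate an expression
which is linear in $z$. We therefore look for a Hermitian form in $z$ having
$y$ in its kernel.

Set $\xi=iD_ty$ and $w=\bar u-|b|^2/2$. Since $|y|=1$, the number $y^*\xi$
is real, and (\ref{eqD}) gives $w=y^*\xi-\frac12|Dy|^2$. For $\lambda\ge0$,
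define the Hermitian matrix
\[
M=(y^*\xi)\,yy^*-\xi y^*-y\xi^*+\lambda(\mathbb I-yy^*),
\qquad\mbox{so that }D_ty=iMy.
\]
By Definition \ref{dissip}, $y$ is $C^1$, while $M$, $w$ and $\bar u$ are
continuous, with first derivatives in $L^\infty(0,T;L^p)$. We introduce
\[
\cH[z,z']=\int\rho\,\Big(\frac12(D_kz)^*D_kz'+z^*(M+w)z'\Big),\qquad
\cH[z]=\cH[z,z],
\]
and the quadratic form
\[
\cR[z]=S[z]-\int\nabla\frac{|b|^2}2\cdot q[z]
+\int\rho\,\Big(z^*D_t(M+w)z+\im\big(z^*\partial_kM\,D_kz\big)\Big).
\]
Both are bounded on $H^1$, uniformly in time, because $p>\max(d,2)$. Equation
(\ref{eqD}) for $y$ says exactly that
\begin{equation}\label{kerH}
\cH[y,\delta]=0\qquad\forall\delta\in H^1.
\end{equation}
We shall show that $y$ is also in the kernel of $\cR$: for a.e.\ $t$,
\begin{equation}\label{kerR}
\cR[cy+\delta]=\cR[\delta]\qquad\forall\delta\in H^1,\ \forall c\in\mathbb C.
\end{equation}
This computation is deferred to the end of the section.

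Given $z$, let $\delta=z-cy$, where the unimodular number $c$ minimizes
$\|z-cy\|$. Then $\cH[z]=\cH[\delta]$ and $\cR[z]=\cR[\delta]$ are both
$O(\|\delta\|_1^2)$. The next lemma gives a converse.

\begin{lemme}\label{coerc}
One can choose $\lambda\ge1$ such that, for all $t\in[0,T]$ and all
$z\in H^1$ with $\int\sigma=1$ and $\|\delta\|\le1/\lambda$,
\[
\frac1\lambda\|\delta\|_1^2\le\cH[z]+\lambda W^2(\sigma,\rho).
\]
\end{lemme}
{\bf Proof:} Let $\cH^0$ be the form obtained for $\lambda=0$. If the lemma
fails for every integer $\lambda=m$, there are times $t_m$ and functions
$z_m$ such that $0<\|\delta_m\|\le1/m$ and, at time $t_m$,
\[
\cH^0[\delta_m]+m\int\rho\,|(\mathbb I-yy^*)\delta_m|^2
+mW^2(\sigma_m,\rho)<\frac1m\|\delta_m\|_1^2.
\]
We may assume that $t_m\to t$ and that $c=1$, so that
$\im\int y^*\delta_m=0$. Set $e_m=\delta_m/\|\delta_m\|$. We have
$\cH^0[e]\ge c_0\|e\|_1^2-C_0\|e\|^2$ for some $c_0>0$. Hence $e_m$ is bounded
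in $H^1$, and
\[
\|(\mathbb I-yy^*)e_m\|\to0,\qquad W(\sigma_m,\rho)/\|\delta_m\|\to0.
\]
A weak cluster point $e$ satisfies $\|e\|=1$ and $\cH^0[e]\le0$ at time $t$,
and is pointwise a complex multiple of $y(t)$. By (\ref{W1}),
\[
\rho\,\big(2\re(y^*e_m)+\|\delta_m\|\,|e_m|^2\big)
=\frac{\sigma_m-\rho}{\|\delta_m\|}\to0
\]
in the sense of distributions. Thus $e=i\beta y$, with $\beta\in H^1$ real
and $\int\beta=0$. For smooth real $\beta$, (\ref{kerH}) gives
\[
\cH^0[i\beta y]=\re\cH^0[y,\beta^2y]+\frac12\int\rho|\nabla\beta|^2
=\frac12\int\rho|\nabla\beta|^2,
\]
and the equality of the outer terms extends to $H^1$ by density. So
$\beta=0$, which contradicts $\|e\|=1$.\fin

We fix this $\lambda$, and write $\cH[z]=E+B$ with
$B=\int\rho\,z^*(M+w)z$. For a weak solution $z$ is bounded, so (\ref{law})
extends by density to matrix fields in $H^1((0,T)\times\Td)$. In the setting
of either theorem we can thus apply it to $M+w$, and we obtain
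\begin{equation}\label{dB}
\Dt B+S=\cR[z]+\int\nabla\bar u\cdot q[z].
\end{equation}

\subsection{Comparison with strong solutions}

{\bf Proof of Theorem \ref{ws}:} The last term of (\ref{dB}) vanishes, since
$\nabla\cdot q=0$. We multiply (\ref{dB}) by $e^{-\Lambda t}$, integrate, and
add (\ref{ineq}):
\[
e^{-\Lambda t}\cH[z](t)\le\cH[z](0)
+\int_0^te^{-\Lambda s}\big(\cR[z]-\Lambda\cH[z]\big)\,ds.
\]
Let $\eta=\|z(0)-y(0)\|_1$. By (\ref{kerH}), (\ref{kerR}) and Lemma
\ref{coerc}, as long as $\|\delta\|\le1/\lambda$ we have
\[
\|\delta(t)\|_1^2\le C\eta^2+C\int_0^t\|\delta(s)\|_1^2\,ds,
\]
and therefore $\|\delta(t)\|_1\le C\eta$. Now $\|\delta(t)\|$ is continuous
and $\|\delta(0)\|\le\eta$. So the estimate holds on $[0,T]$ if $\eta$ is
below some $\eta_0>0$. If $\eta\ge\eta_0$, it follows from the bound
$\|z(t)\|_1\le C(1+\|z(0)\|_1)$, which is a consequence of (\ref{ineq}) and
Gronwall's lemma. To conclude, multiplication by $\sqrt\rho$ is an
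isomorphism of $H^1$.\fin

\noindent
{\bf Proof of Theorem \ref{rate}:} The last term of (\ref{dB}) is now handled
by the pressure corrector of \cite{BL}. Let $Q=\int(\sigma-\rho)\bar u$. Then
\[
\Dt Q=\int\nabla\bar u\cdot q+\int(\sigma-\rho)D_t\bar u,
\]
and, by (\ref{W1}),
\[
|Q|+\Big|\int(\sigma-\rho)D_t\bar u\Big|\le CW\le\frac P2+C\ep^2.
\]
Combining this with (\ref{dEP}) and (\ref{dB}), we get
\[
\Dt\big(\cH[z]+P-Q\big)\le C\big(\|\delta\|_1^2+P+\ep^2\big).
\]
The quantity on the left vanishes at $t=0$. For small $\ep$ we have
$\lambda W^2\le P/4$. So, as long as $\|\delta\|\le1/\lambda$, Lemma
\ref{coerc} yields
\[
\|\delta(t)\|_1^2+P(t)\le C\ep^2+C\int_0^t\big(\|\delta\|_1^2+P\big)\,ds.
\]
Gronwall's lemma and the same continuity argument give
$\|\delta\|_1^2+P\le C\ep^2$ on $[0,T]$.\fin

\noindent
{\bf Proof of identity (\ref{kerR}):} Since $\cR$ is invariant under constant
phases, it is enough to show that its real polar form vanishes on
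$(y,\delta)$, for $\delta$ in a countable dense set of smooth functions of
$x$. With $F=D_tb+\nabla|b|^2/2$, we have
\[
D_tD_k=D_kD_t-\partial_kb_l\,D_l-iF_k.
\]
We differentiate (\ref{kerH}) in time, using
$\Dt\int\rho f=\int\rho D_tf$, and take the real part:
\[
0=\re\cH[D_ty,\delta]+\re\cH[y,D_t\delta]+\cR_1[y,\delta].
\]
Here $\cR_1[\cdot,\cdot]$ is the real polar form of
\[
\cR_1[z]=-\int\rho\,\partial_kb_l\re\big((D_kz)^*D_lz\big)
-\int F\cdot q[z]+\int\rho\,z^*D_t(M+w)z.
\]
By (\ref{kerH}), $\cH[y,D_t\delta]=0$ and $\cH[y,iM\delta]=0$. Since
$D_ty=iMy$, and $M$ is Hermitian and commutes with $M+w$,
\begin{align*}
\cH[D_ty,\delta]&=\cH[iMy,\delta]+\cH[y,iM\delta]\\
&=\frac1{2i}\int\rho\,\big(y^*\partial_kM\,D_k\delta
-(D_ky)^*\partial_kM\,\delta\big).
\end{align*}
The real part of the last line is the polar form of
$\int\rho\im(z^*\partial_kM\,D_kz)$, that is, of $\cR-\cR_1$.\fin

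\section{Appendix}

\subsection*{Densities of Coulomb systems}

We prove Corollary \ref{coulomb} by checking the assumptions of Theorem
\ref{global}.

\pf{Regularity in time.}
Let $H_N$ be $-\frac12\Delta+V$ minus the initial eigenvalue. It is
self-adjoint on $H^2(\T^{3N})$, by Kato's theorem. Let
$\hat f=\sum_af(t,x_a)$. After removing a phase, $\Psi=\sum_{m\ge0}\Psi_m$,
where $\Psi_0$ is the eigenfunction and
\[
\Psi_m(t)=-i\int_0^\infty e^{-isH_N}(\hat f\,\Psi_{m-1})(t-s)\,ds.
\]
Time derivatives fall on $\hat f\,\Psi_{m-1}$, which vanishes for negative
times. By induction,
$\sum_{r'\le r}\|\dt^{r'}\Psi_m(t)\|_{L^2}\le(C_rt)^m/m!$ on $[0,T]$. So
$\Psi\in C^\infty([0,T];L^2)$. The equation
\begin{equation}\label{hier}
H_N\,\dt^r\Psi=i\dt^{r+1}\Psi-\dt^r(\hat f\,\Psi)
\end{equation}
then shows that every $\dt^r\Psi$ is bounded in $H^2$.

\pf{Regularity in space.}
We remove the singularities of $V$ by an exponential factor, as in
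\cite{HHS}. Let $\ell$ be a periodic solution of $\Delta\ell=U$. It is
Lipschitz, since $\ell-|x|/2$ is smooth near $0$. The Lipschitz function
\[
\Theta=\sum_{a<a'}\ell(x_a-x_{a'})-2\sum_{a,m}Z_m\,\ell(x_a-R_m)
\]
satisfies $\Delta\Theta=2V$. Let $\Phi_r=e^{-\Theta}\dt^r\Psi$. By
(\ref{hier}), $\Delta\Phi_r$ is a linear combination of $\nabla\Phi_r$ and
$\Phi_0,\dots,\Phi_{r+1}$, with bounded coefficients. Hence, if all the
$\Phi_r$ are in $L^\infty(0,T;W^{1,p})$ for some $p\in[2,\infty)$, they are
all in $L^\infty(0,T;W^{2,p})$, by the Calder\'on-Zygmund inequality. Starting
from $p=2$, finitely many Sobolev embeddings show that every $\dt^r\Psi$ is
Lipschitz in space, uniformly on $[0,T]$. The same is then true of every
$\dt^r\rho$. By Schauder's estimates, (\ref{choiceb}) defines a field $b$
which is Lipschitz in $(t,x)$. So $(\rho/N,b)$ is admissible.

\pf{Initial orbitals.}
Following Harriman \cite{Ha}, set
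\[
s(x_1)=\frac1N\int_0^{x_1}\!\!\int_{\T^2}\rho(0,x)\,dx,\qquad
y_m=N^{-1/2}e^{2\pi i\,m\,s(x_1)},\quad1\le m\le N.
\]
The change of variable $x_1\to s$ shows that the functions
$\sqrt{\rho(0)}\,y_m$ are orthonormal. Let $\theta\in H^1(\T^3)$ solve
$\nabla\cdot(q[y]+\rho\nabla\theta)=0$ at time $0$. Then
$\psi^0=\sqrt{\rho(0)}\,e^{i\theta}y$ has orthonormal components and
satisfies both compatibility conditions. Theorem \ref{global}, applied to
$\rho/N$ and $\psi^0/\sqrt N$, gives the result.\fin

\end{document}
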